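\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\begin{document}
\title{\bf Exact Renormalization and Random-Matrix Statistics for Quantum Anosov Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dana's renormalization scheme for quantum Anosov maps (QAMs) on a torus collects the finitely many invariant boundary conditions (BCs) into a single BC at a smaller Planck's constant. The scheme is extended here to all rational BCs, and the resulting spectral statistics are determined. For $\hbar=2\pi/p$, the $k_s$ BCs that recur after $s$ steps are together equivalent to one fixed BC for a QAM with Planck's constant $\hbar/k_s$. The entire spectrum of this QAM is given by $p\times p$ return matrices. For a cat map perturbed by an arbitrary kick, the distribution of these matrices as $s\to\infty$ is found exactly. For {\em every} nonconstant kick, however weak, and every $p$ coprime to an explicit integer, it is that of the circular unitary ensemble, up to an overall phase. The level spacings on almost all cycles of BCs thus follow the random-matrix law when $s\to\infty$ and then $p\to\infty$. The same holds for any smooth Hamiltonian perturbation that is nontrivial at first order, except at countably many values of its strength.
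\end{abstract}

A quantum state on a toral phase space carries a Bloch wave vector $w$, which specifies its boundary conditions (BCs). If the linear part $A$ of a torus map is hyperbolic, the quantized map does not conserve $w$. It moves $w$ through the Brillouin zone (BZ) by an affine copy of $A$ \cite{bd,kmr}. Following Ref.~\cite{d}, we call such a system a quantum Anosov map (QAM), whatever the size of its nonlinear part. Since the work of Hannay and Berry on the linear ``cat maps'' \cite{hb}, QAMs have usually been studied at the $k=|2-\Tr A|$ vectors $w$ that stay fixed.

Dana \cite{d,d2} found an exact renormalization $\mathcal R$ for these systems. The eigenvalue problems of a QAM $\hat U$ at its $k$ invariant BCs are together equivalent to that of $\mathcal R(\hat U)$ at a single BC, with Planck's constant $\hbar/k$. After $n$ steps, the original levels account for a fraction $k^{1-n}$ of the fixed-BC spectrum. The equivalence does not tell how the levels are distributed. Ref.~\cite{d} ends by raising the question of how general BCs affect the degeneracies of the cat maps \cite{hb,ke} and their removal by small perturbations.

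Numerical work \cite{bo} indicates that weakly perturbed cat maps have random-matrix statistics, in accordance with the conjecture of Bohigas, Giannoni, and Schmit \cite{bgs}. Arithmetical ``pseudo-symmetries'' can alter the symmetry class \cite{km}. The rigorous results known to us for quantized Anosov systems concern random surfaces, random covers, or random perturbations, and smoothed counts over many level spacings \cite{r,na,mm,mo}. The spacing law itself was obtained in a different setting, that of zeta functions over finite fields, by Katz and Sarnak \cite{ks}. They let a family of unitary matrices of fixed size become equidistributed and then let the size grow. We borrow this order of limits.

In this paper, we extend the renormalization from the $k$ invariant BCs to the dense set of all rational BCs, and we determine the spectral statistics that result. There are three statements. Statement (I) gives the whole spectrum of the QAM renormalized with any invariant superlattice, in terms of $p\times p$ return matrices along cycles of BCs, where $p=2\pi/\hbar$. It is elementary and contains the equivalence of Ref.~\cite{d} as the case of cycles of length one. Statement (II) is the main result. For every hyperbolic $A$, every $p$, and every kick potential, it identifies the limit distribution of the return matrices on long cycles, and it gives arithmetical criteria for this to be the circular unitary ensemble (CUE). The map is fixed, and no randomness, genericity, or smallness is assumed. The key step is a rigidity property of kicked cat maps, statement (B) below. Statement (III) obtains the CUE for general Hamiltonian perturbations.

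Let $z=(u,v)^T$, with $[\hat u,\hat v]=i\hbar$ and $\hbar=2\pi/p$ for an integer $p\ge2$. Let $T^2=\R^2/2\pi\Z^2$ and
\[
A=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL(2,\Z),\qquad \tau=a+d,\qquad|\tau|>2 .
\]
Then $b\ne0$, and $A$ has spectral radius $\lambda>1$. A QAM is an operator $\hat U=\hat U_A\hat U_1$, where $\hat U_A^{-1}\hat z\hat U_A=A\hat z$ and $\hat U_1=\hat U_1(\hat z)$ is the evolution operator of a Hamiltonian periodic on $T^2$. We put $\hat T(n)=\exp(in\cdot\hat z)$ and $n\wedge n'=n_1n_2'-n_2n_1'$, so that
\begin{equation}
\hat T(n)\hat T(n')=e^{-i\hbar\,n\wedge n'/2}\,\hat T(n+n'),\qquad
\hat U_A^{-1}\hat T(n)\hat U_A=\hat T(A^Tn).\label{weyl}
\end{equation}
For $w$ in the BZ, $\R^2/\hbar\Z^2$, the space $\cS_w$ consists of the states with $e^{ip\hat u}\Psi=e^{ipw_1}\Psi$ and $e^{ip\hat v}\Psi=e^{ipw_2}\Psi$. It has an orthonormal basis of $p$ Dirac combs in $u$. The operators above act unitarily between these spaces, and the $\hat T(n)$ with $n\in\Z^2$, taken modulo $p$, form a basis of the operators on each $\cS_w$ \cite{bd,kmr}. By (\ref{weyl}),
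\begin{equation}
\hat T(pn)=(-1)^{pn_1n_2}e^{ipn\cdot w}\quad\text{on }\cS_w,\qquad n\in\Z^2.\label{char}
\end{equation}
Since $\hat U_1$ commutes with the $\hat T(pn)$, one recovers the known rule
\begin{equation}
\hat U\cS_w=\cS_{f(w)},\qquad f(w)=Aw+\pi(ab,\,cd)^T\bmod\hbar .\label{f}
\end{equation}
We denote by $\cB_s$ the set of solutions of $f^s(w)=w$. It has $k_s=|2-\Tr A^s|$ elements. We fix one of the $k=k_1$ invariant BCs and call it $w_*$, so that $f(w_*+x)=w_*+Ax$. Because $A$ permutes the rational points with a given denominator, every $w$ with $w/2\pi$ rational lies in some $\cB_s$. A cycle $O$ of $f$, of length $|O|$, carries the invariant space $\cS_O=\bigoplus_{w\in O}\cS_w$. Its {\em return matrix} $F_O$ is the restriction of $\hat U^{|O|}$ to $\cS_w$, for any one $w\in O$.

We now define the renormalization. Let $N$ be any integer matrix such that $\nu=\det N>0$ and $A'=N^{-1}AN$ has integer entries. The variables $\hat z'=N^{-1}\hat z$ have Planck's constant $\hbar/\nu=2\pi/p'$, where $p'=\nu p$. In these variables $\hat U$ is again a QAM on $T^2$, namely $\hat U'=\hat U_{A'}\hat U_1(N\hat z')$. We denote its state spaces by $\cS'_{w'}$.

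\noindent{\bf (I)} {\em For every invariant BC $w'$ of $\hat U'$, the space $\cS'_{w'}$ is the direct sum of the $\cS_w$ over a set $\Omega(w')$ of $\nu$ vectors. This set is a union of cycles of $f$, and
\begin{equation}
\det\big(\zeta-\hat U'|_{\cS'_{w'}}\big)=\prod_{O\subset\Omega(w')}\det\big(\zeta^{|O|}-F_O\big).\label{det}
\end{equation}
A complete set of eigenstates is given by $\sum_{j=0}^{|O|-1}\zeta^{-j}\hat U^j\Psi$, where $F_O\Psi=\zeta^{|O|}\Psi$.}

To see this, let $\tilde N=\nu N^{-1}$, which is an integer matrix of determinant $\nu$. Since $p'\hat z'=p\tilde N\hat z$, Eq.~(\ref{char}) shows that $\cS_w\subset\cS'_{w'}$ precisely when
\begin{equation}
e^{ip'w'_j}=(-1)^{p\tilde N_{j1}\tilde N_{j2}}\,e^{ip(\tilde Nw)_j},\qquad j=1,2.\label{cover}
\end{equation}
These equations have $\nu$ solutions $w$ in the BZ, which form $\Omega(w')$. The corresponding spaces are independent and have total dimension $\nu p=p'$, so they fill $\cS'_{w'}$. If this space is invariant, then $f$ permutes $\Omega(w')$. On each $\cS_O$ the operator $\hat U$ is a cyclic block matrix whose blocks have product $F_O$. This gives (\ref{det}) and the eigenstates.

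The choice $N=(A-I)^nE$, with $E$ an integer matrix of determinant $\pm1$, is the iterate $\mathcal R^n$ of Ref.~\cite{d}. Its eigenstates were sorted by their crystalline unit cells in Ref.~\cite{d2}, and (\ref{det}) expresses all its levels through the original $p\times p$ problem. The choice of interest here is $N=(A^s-I)E$, for which we write $\hat U'=\hat U^{[s]}$. Now $\nu=k_s$ and $\tilde N=\pm E^{-1}(A^{-s}-I)$. The set $\Omega(w_0')$ that contains $w_*$ is therefore exactly $\cB_s$. Since $\cB_s=-\cB_s$, the phases (\ref{cover}) are real at $w_0'$. For even $p$ they equal $1$, because $0\in\cB_s$. Thus {\em all BCs of period dividing $s$ are equivalent to one BC for $\hat U^{[s]}$, periodic or antiperiodic in each direction.} One has $\hat U^{[1]}=\mathcal R(\hat U)$. Every problem occurring in (I), including that for $\mathcal R^n(\hat U)$, is a direct summand of this fixed-BC problem for a suitable $s$.

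To compare return matrices, we transport them to the single space $\cS_{w_*}=\mathbb C^p$. Let $M$ and $t(n)$, $n\in\Z^2$, be the restrictions of $\hat U_A$ and $\hat T(n)$ to this space. The translation $\hat D(x)=\exp[i(x_2\hat u-x_1\hat v)/\hbar]$ maps $\cS_{w_*}$ onto $\cS_{w_*+x}$. It obeys $\hat D(x)^{-1}\hat z\hat D(x)=\hat z+x$ and $\hat U_A\hat D(x)=\hat D(Ax)\hat U_A$. Hence, on $\cS_{w_*}$,
\begin{equation}
C(x)\equiv\hat D(Ax)^{-1}\hat U\hat D(x)=MW(x),\qquad W(x)=\hat U_1(\hat z+x).
\end{equation}
This is a function from $T^2$ to $U(p)$. We put $C_s(x)=C(A^{s-1}x)\cdots C(Ax)C(x)$. The vector $w_*+x$ lies in $\cB_s$ when $x$ belongs to one of the sets
\[
X_{s,r}=\{x\in T^2:\ (A^s-I)x=\hbar r\},\qquad r\in(\Z/p\Z)^2 .
\]
Each $X_{s,r}$ is a coset of the group of the $k_s$ fixed points of $A^s$ on $T^2$. Their union $X_s$ represents every element of $\cB_s$ exactly $p^2$ times. For $x\in X_{s,r}$, the $s$-step return matrix is
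\begin{equation}
F_s(x)\equiv\hat D(x)^{-1}\hat U^s\hat D(x)=e^{i\gamma}\,t(r_2,-r_1)\,C_s(x),\label{F}
\end{equation}
with a real $\gamma$ depending on $s$ and $x$. We say that the {\em CUE law} holds if
\begin{equation}
\lim_{s\to\infty}\frac1{p^2k_s}\sum_{x\in X_s}\varphi\big(F_s(x)\big)=\int_{U(p)}\varphi(F)\,dF\label{cue}
\end{equation}
for every continuous $\varphi$ that is insensitive to an overall phase. Here and below, integrals over groups refer to normalized Haar measure.

A {\em kick} is a perturbation $\hat U_1=\exp[-iV(\hat u)/\hbar]$, where $V(u)=\sum_mV_me^{imu}$ is real and Lipschitz. We may assume $V_0=0$. The integers $m\ge1$ with $V_m\neq0$ will be called the harmonics. For $V\ne0$, let $g$ be their greatest common divisor, and let $m_0$ be the least integer such that the harmonics $m\le m_0$ already have greatest common divisor $g$. Let $\hat V(x_1)$ be the restriction of $V(\hat u+x_1)$ to $\cS_{w_*}$. Finally, let $K$ be the closed subgroup of $U(p)$ generated by the matrices
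\[
\exp\big[i\alpha M^{-j}\hat V(x_1)M^j\big],\qquad\alpha,x_1\in\R,\quad j\in\Z .
\]

\noindent{\bf (II)} {\em For every kick, every $p$, every $r$, and every continuous $\varphi$ on $U(p)$,
\begin{equation}
\lim_{s\to\infty}\frac1{k_s}\sum_{x\in X_{s,r}}\varphi\big(M^{-s}C_s(x)\big)=\int_K\varphi .\label{K}
\end{equation}
The convergence is exponential in $s$ if $\varphi$ is a polynomial in the matrix entries and their conjugates. Whenever $K\supset SU(p)$, the CUE law holds, again exponentially fast for polynomials. This inclusion holds if $\gcd(p,mb)=1$ for some harmonic $m$. For $p>m_0^2$, it holds if and only if $\gcd(p,gb)=1$.}

For a general perturbation, let $\hat U_1$ be the one-step evolution operator of the Weyl quantization of $\kappa H$. Here $\kappa$ is real and $H$ is a smooth real Hamiltonian on $T^2$, which may depend on time. Let $H_n$ be the Fourier coefficients of its time average, and put
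\[
\bar H_n=\sum_{j\in\Z}H_{(A^T)^jn},\qquad n\ne0 .
\]
These sums all vanish only if the time average has the form $S\circ A-S+\text{const}$. In that case the perturbation is, at first order, a change of coordinates.

\noindent{\bf (III)} {\em Suppose that $\bar H_n\ne0$ for some $n$. Then, for all $\kappa$ outside a countable set, the CUE law holds for every $p$ coprime to the nonzero integer $n\wedge A^Tn$.}

The proofs rest on three auxiliary statements, (A), (B), and (C). The first is a version of the known equidistribution theory for compact group extensions of hyperbolic systems \cite{pp,do}, which was applied to the spin precession of cat maps in Ref.~\cite{kmm}. It uses the holonomies of Brin and Parry \cite{br,pa,cl}. We give a direct proof, since we need full matrices and cosets of periodic points.

Let $G:T^2\to U(q)$ be Lipschitz. Define $G_j$ in the same way as $C_j$, with $G_0=I$ and $G_{-j}(x)=G_j(A^{-j}x)^{-1}$. Let $E_+$ and $E_-$ be the stable and unstable lines of $A$. For $\xi\in E_\pm$, put
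\begin{equation}
\Gamma_\pm(x,\xi)=\lim_{j\to\infty}G_{\pm j}(x+\xi)^{-1}G_{\pm j}(x).\label{hol}
\end{equation}
By unitarity, consecutive terms differ by $O(\Lip(G)|\xi|\lambda^{-j})$. The limit therefore exists and is continuous, and it differs from the $j$th term by the same order. The implied constants depend only on $A$. The definition gives
\begin{equation}
\begin{aligned}
\Gamma_\pm(x,\xi+\xi')&=\Gamma_\pm(x+\xi,\xi')\,\Gamma_\pm(x,\xi),\\
\Gamma_\pm(Ax,A\xi)\,G(x)&=G(x+\xi)\,\Gamma_\pm(x,\xi).
\end{aligned}\label{rules}
\end{equation}
Let $\Delta$ be the group of homoclinic points, i.e., of the $h\in T^2$ that have representatives $h_+\in E_+$ and $h_-\in E_-$. These representatives are unique, because both lines have irrational slope. Since $h_+-h_-$ runs through $2\pi\Z^2$, the $h_\pm$ are dense in $E_\pm$, and $\Delta$ is dense in $T^2$. We set
\[
\Pi(x,h)=\Gamma_+(x,h_+)^{-1}\Gamma_-(x,h_-).
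\]

\noindent{\bf (A)} {\em One of the following two alternatives holds.}

\noindent{\em (a) For every $x$, the matrices $\Pi(x,h)$, $h\in\Delta$, have a common nonzero fixed vector. Moreover, there are a real $\beta$ and a function $\psi:T^2\to\mathbb C^q$, with $\|\psi(x)\|=1$ and $\Lip(\psi)=O(\Lip(G))$, such that}
\begin{equation}
\psi(Ax)=e^{i\beta}G(x)\psi(x).\label{eig}
\end{equation}
\noindent{\em (b) They have such a vector for no $x$. Moreover, there is an $\epsilon>0$ such that, uniformly over the cosets $X$ of the group of fixed points of $A^s$,}
\begin{equation}
\Big\|\frac1{k_s}\sum_{x\in X}G_s(x)\Big\|=O(e^{-\epsilon s}).\label{decay}
\end{equation}

Suppose first that a common fixed unit vector $\psi_0$ exists at one point $x$. On the dense set $x+\Delta$, define
\[
\psi(x+h)=\Gamma_+(x,h_+)\psi_0=\Gamma_-(x,h_-)\psi_0 .
\]
By (\ref{rules}),
\begin{equation}
\psi(y+\xi)=\Gamma_\pm(y,\xi)\,\psi(y)\label{par}
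\end{equation}
for $y\in x+\Delta$ and for those $\xi\in E_\pm$ that represent homoclinic points. Given $y,y'\in x+\Delta$, write $y'-y=\xi_++\xi_-$ with $\xi_\pm\in E_\pm$ of size $O(\operatorname{dist}(y,y'))$. Both $\xi_\pm$ are homoclinic, since their sum is. Two applications of (\ref{par}) then give $\Lip(\psi)=O(\Lip(G))$. Thus $\psi$ extends to $T^2$, and by continuity (\ref{par}) holds for all $y$ and all $\xi\in E_\pm$. In particular, $\psi(y)$ is fixed by the $\Pi(y,h)$ for every $y$.

Any continuous solution of (\ref{par}) has constant norm, is determined by one of its values, and obeys the same Lipschitz bound when normalized. These solutions therefore form a nonzero finite-dimensional space. By (\ref{rules}), this space is mapped isometrically to itself by $\psi\mapsto(G\psi)\circ A^{-1}$. An eigenvector of this map satisfies (\ref{eig}), so (a) holds.

Suppose next that there is no common fixed vector at any $x$. At each point finitely many $h$ suffice to exclude one, and they also suffice nearby. By compactness, a single finite set $Z\subset\Delta$ suffices for all $x$, and we include $0$ in $Z$. An average of unitary matrices has norm one only if they all agree on some unit vector. Since $\Pi(x,0)=I$, there is a $\theta\in(0,1)$ with
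\begin{equation}
\max_x\Big\|\frac1{|Z|}\sum_{h\in Z}\Pi(x,h)\Big\|<\theta .\label{gap}
\end{equation}
Take a large integer $L$, and divide the times $0,\dots,s-1$ into $J=\lfloor s/2L\rfloor$ consecutive blocks, each of length at least $2L$. Let $l_i$ be the time $L$ steps after the start of block $i$. Choose $h_1,\dots,h_J$ independently and uniformly in $Z$, and extend these data by $l_{i+J}=l_i+s$ and $h_{i+J}=h_i$. For $h\in Z$ one has $\operatorname{dist}(A^lh,0)=O(\lambda^{-|l|})$. Hence
\[
\xi=\sum_{j\in\Z}A^{-l_j}h_j
\]
converges on $T^2$, and $A^s\xi=\xi$. Translation by $\xi$ thus preserves $X$. It is then enough to bound the expectation of $G_s(x+\xi)$, uniformly in $x$.

Write $G_s(x+\xi)=B_J\cdots B_1$, where $B_i$ is the product over block $i$. Let $B_i^{(r)}$ be the same product with $\xi$ truncated to the terms $|j-i|\le r$. The times $l_{i\pm r}$ are at distance at least $rL$ from block $i$, so
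\begin{equation}
\|B_i^{(r)}-B_i^{(r-1)}\|\le c_1\lambda^{-rL},\qquad r\ge1,\label{tail}
\end{equation}
with $c_1$ independent of $L$, $s$, and $x$. Put $y=A^{l_i}x$, and let $L+L'$ be the length of the block, so that $L'\ge L$. By (\ref{hol}),
\[
B_i^{(0)}=G_{L'}(y+h_i)\,G_{-L}(y+h_i)^{-1}=G_{L'}(y)\,\Pi(y,h_i)\,G_{-L}(y)^{-1}+O(\lambda^{-L}).
\]
For large $L$, Eq.~(\ref{gap}) shows that the average of $B_i^{(0)}$ over $h_i$ has norm at most $\theta$.

Now insert $B_i=B_i^{(0)}+\sum_{r\ge1}(B_i^{(r)}-B_i^{(r-1)})$ in the product, and consider the term labeled by $(r_1,\dots,r_J)$. Call an index $j$ free if its cyclic distance from $i$ exceeds $r_i$ for every $i$ with $r_i\ge1$. There are at least $J-3\sum_ir_i$ free indices. For a free $j$, the variable $h_j$ occurs only in the factor $B_j^{(0)}$. We average over these variables first and use (\ref{tail}) for the factors with $r_i\ge1$. Summing over all terms, we find that the expectation has norm at most
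\[
\Big[\theta\Big(1+c_1\sum_{r\ge1}\big(\theta^{-3}\lambda^{-L}\big)^r\Big)\Big]^J .
\]
The bracket is smaller than one for a sufficiently large fixed $L$. This proves (\ref{decay}) and completes the proof of (A).

The difficulty, for a given map, is to exclude (\ref{eig}) in all representations of $U(p)$ at once. For kicks this is achieved by the following statement, which holds in any dimension $q$.

\noindent{\bf (B)} {\em Let $Q$ be a constant unitary matrix. Let $\Phi(x_1)$ be a real diagonal matrix, Lipschitz and $2\pi$-periodic in $x_1$. Then every Lipschitz solution $\psi:T^2\to\mathbb C^q$ of $\psi(Ax)=Qe^{i\Phi(x_1)}\psi(x)$ is constant.}

We first show that $\psi$ is a trigonometric polynomial. Put $\eta=e^{i\Phi}\psi=Q^{-1}\psi\circ A$. The Fourier coefficients define two measures on $\Z^2$, $\mu(n)=\|\psi_n\|^2$ and $\tilde\mu(n)=\|\eta_n\|^2$. Both have finite second moments, and $\tilde\mu(A^Tn)=\mu(n)$. Expand $\psi=\sum_m\psi^m(x_1)e^{imx_2}$, and similarly for $\eta$. Then $\eta^m=e^{i\Phi}\psi^m$. Hence $n_2$ has the same distribution under $\mu$ and $\tilde\mu$, namely $\sigma(m)=\langle\psi^m,\psi^m\rangle$, where the scalar product is that of $L^2(dx_1/2\pi)$. Introduce the linear forms
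\[
\ell_+(n)=(A^Tn)_2=bn_1+dn_2,\qquad\ell_-(n)=\big((A^T)^{-1}n\big)_2=-bn_1+an_2 .
\]
They satisfy $\ell_++\ell_-=\tau n_2$. Because $\tilde\mu(A^Tn)=\mu(n)$, the distribution of $\ell_+$ under $\mu$ and that of $\ell_-$ under $\tilde\mu$ are also equal to $\sigma$.

The kick changes the first moment of $n_1$ in row $m$ by
\[
\langle\eta^m,-i\partial_1\eta^m\rangle-\langle\psi^m,-i\partial_1\psi^m\rangle=\langle\psi^m,\Phi'\psi^m\rangle .
\]
This gives the exact balance
\begin{equation}
\sum_{n:\,n_2=m}\big[\ell_+(n)\mu(n)+\ell_-(n)\tilde\mu(n)\big]=\tau m\,\sigma(m)-b\,\langle\psi^m,\Phi'\psi^m\rangle .\label{bal}
\end{equation}
For any $R\ge0$, the inequality $|\ell_+|\le R+\max(|\ell_+|-R,0)$ and the equality of distributions give
\[
\sum_{n:\,|n_2|>R}|\ell_+(n)|\,\mu(n)\le R\sum_{|m|>R}\sigma(m)+\sum_{|m|>R}(|m|-R)\,\sigma(m)=\sum_{|m|>R}|m|\,\sigma(m).
\]
The same bound holds for $\ell_-$ and $\tilde\mu$. We take absolute values in (\ref{bal}) and sum over $|m|>R$, obtaining
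\begin{equation}
(|\tau|-2)\sum_{|m|>R}|m|\,\sigma(m)\le|b|\,\|\Phi'\|_\infty\sum_{|m|>R}\sigma(m).
\end{equation}
For $R=|b|\,\|\Phi'\|_\infty/(|\tau|-2)$, this forces $\sigma(m)=0$ for all $|m|>R$. Thus $n_2$ and $\ell_+(n)$ are bounded on the support of $\mu$. Since $b\ne0$, that support is finite, and $\psi$ and $\eta$ are trigonometric polynomials.

We may assume $\psi\neq0$. Take $m$ in the support of $\sigma$ with $|m|$ maximal. Let $P$ be a nonzero component of $\psi^m$, and let $\tilde P=e^{i\phi}P$ be the corresponding component of $\eta^m$, where $\phi$ is an entry of $\Phi$. Both are Laurent polynomials in $\zeta=e^{ix_1}$. By maximality, their exponents $j$ satisfy
\begin{equation}
|bj+dm|\le|m|\quad\text{for }P,\qquad|-bj+am|\le|m|\quad\text{for }\tilde P .\label{int}
\end{equation}
The rational function $\tilde P/P$ agrees with $e^{i\phi}$ on the unit circle, so it has no zero or pole there. Its winding number is zero, because $\phi$ is periodic. On a nearby circle that avoids their zeros, $P$ and $\tilde P$ therefore have the same winding number $j_0$. By the argument principle, the winding number of a Laurent polynomial lies between its lowest and highest exponents. Hence $j_0$ satisfies both inequalities (\ref{int}). Adding them gives $|\tau m|\le2|m|$, so $m=0$. Then $n_2=\ell_+(n)=0$ on the support of $\mu$, which means that $\psi$ is constant. This proves (B).

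The last ingredient is algebraic. By (\ref{weyl}), the $t(n)$ obey the well-known sine commutation relations \cite{ffz}
\[
[t(n),t(n')]=-2i\sin(\pi\,n\wedge n'/p)\;t(n+n').
\]
Given a complex Lie algebra of $p\times p$ matrices, let $\Sigma$ be the set of $n$ modulo $p$ for which it contains $t(n)$. Repeated commutation shows that
\begin{equation}
n,n'\in\Sigma,\quad n\wedge n'\not\equiv0\pmod p\quad\Longrightarrow\quad n'+\Z n\subset\Sigma .\label{rule}
\end{equation}

\noindent{\bf (C)} {\em If $n\wedge n'$ is coprime to $p$, then $t(n)$ and $t(n')$ generate the Lie algebra of all traceless matrices.}

Indeed, $n$ and $n'$ form a basis modulo $p$, and we write $[i,j]=in+jn'$ for integers $i,j$. Rule (\ref{rule}) gives first all $[i,1]$. Adding multiples of $[0,1]$, we obtain all $[i,j]$ with $i\not\equiv0$. Adding multiples of $[1,0]$ to $[1,j]$, we obtain all $[0,j]$ with $j\not\equiv0$. The corresponding $p^2-1$ matrices span the traceless ones.

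We can now prove (II). The matrix $M^{-s}C_s(x)$ is the ordered product of the matrices $M^{-j}W(A^jx)M^j$, $0\le j<s$, so it lies in $K$. Let $\rho$ be a finite-dimensional unitary representation of $U(p)$, and let $\dot\rho$ be the complex-linear extension of its derivative. Since $M$ normalizes $K$, the space of $K$-fixed vectors and its orthogonal complement $Y$ are both invariant under $\rho(M)$ and $\rho(K)$.

We apply (A) to $G=\rho(C)$ restricted to $Y$. Here $G=\rho(M)e^{i\Phi}$ with $\Phi(x_1)=-\dot\rho(\hat V(x_1))/\hbar$. These Hermitian matrices commute with one another, so they are diagonal in a fixed orthonormal basis. Their entries are Lipschitz and periodic, with zero mean. In alternative (a), statement (B) makes $\psi$ a constant unit vector. By (\ref{eig}), $e^{i\Phi(x_1)}\psi$ is then independent of $x_1$. Each entry of $\Phi$ that acts on a nonzero component of $\psi$ is thus constant, and hence zero. So $\Phi(x_1)\psi=0$ for all $x_1$, and $\psi$ is an eigenvector of $\rho(M)$. It follows that $\psi$ is fixed by all the generators of $K$, which contradicts $\psi\in Y$.

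Alternative (b) therefore holds. The average of $\rho(M^{-s}C_s)$ over $X_{s,r}$ thus converges exponentially to the projection on the $K$-fixed vectors, which is $\int_K\rho$. Polynomials are linear combinations of matrix elements of such $\rho$, and they are uniformly dense in the continuous functions. This proves (\ref{K}). Suppose now that $K\supset SU(p)$. A nontrivial irreducible representation $\rho$ of $PU(p)=U(p)/U(1)$ then has no $K$-fixed vector. By (\ref{F}), the average of $\rho(F_s)$ over each $X_{s,r}$ tends to zero exponentially. The Peter--Weyl theorem gives (\ref{cue}).

It remains to check the criteria. Let $e=(1,0)^T$, so that $e\wedge A^Te=b$. The $m$th Fourier coefficient of $M^{-j}\hat V(x_1)M^j$ is $V_m\,t(m(A^T)^je)$. For the complexified Lie algebra of $K$, the set $\Sigma$ therefore contains $me$ and $mA^Te$ for every harmonic $m$. If $\gcd(p,mb)=1$, statement (C) gives $K\supset SU(p)$ at once.

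Next, let $p>m_0^2$ and $\gcd(p,gb)=1$, and write $[i,j]=ie+jA^Te$. Fix a harmonic $m'\le m_0$. For every harmonic $m\le m_0$ we have $0<mm'<p$. By (\ref{rule}), we may then add to $[0,m']$ any integer combination of the vectors $[m,0]$. Since $g$ is invertible modulo $p$, this gives $[1,m']\in\Sigma$. In the same way we may add to $[1,m']$ any integer combination of the $[0,m]$. Thus $[1,0]$ and $[1,1]$ lie in $\Sigma$, and (C) applies.

Conversely, let a prime $\ell$ divide both $p$ and $gb$. The number $e\wedge(A^T)^je=(A^j)_{12}$ is always a multiple of $b$, and every harmonic is a multiple of $g$. Hence the nonscalar matrix $t(pe/\ell)$ commutes with $t(m(A^T)^je)$ for all $j$ and all harmonics $m$. It then commutes with $K$, so $K$ cannot contain $SU(p)$. This completes the proof of (II).

We turn to (III). Fix an admissible $p$ and a nontrivial irreducible representation $\rho$ of $PU(p)$, and take $G=\rho(MW)$. There are countably many pairs $(p,\rho)$. It is therefore enough to show that alternative (a) occurs only for a discrete set of $\kappa$, since (b) leads to (\ref{cue}) as before.

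The matrix $\rho(W)$ solves a linear Schr\"odinger equation and is entire in $\kappa$. For complex $\kappa$, it and its inverse have norm at most $\exp(c_2|\operatorname{Im}\kappa|)$ for some constant $c_2$, and their Lipschitz constants in $x$ are locally bounded. The limits (\ref{hol}) thus converge locally uniformly in the strip $2c_2|\operatorname{Im}\kappa|<\ln\lambda$, so the $\Pi(0,h)$ are analytic in $\kappa$. Alternative (a) means that all the maximal minors of the stacked matrices $\Pi(0,h)-I$ vanish. Hence it occurs either on a discrete set or for all real $\kappa$.

Assume the latter. Since $\Lip(G)=O(|\kappa|)$, the solutions of (\ref{eig}) have the form $\psi_\kappa=\bar\psi_\kappa+\kappa\chi_\kappa$, where $\bar\psi_\kappa$ is constant and the $\chi_\kappa$ have zero mean and are uniformly Lipschitz. By compactness, there is a sequence $\kappa\to0$ along which $\bar\psi_\kappa\to\bar\psi$, $\chi_\kappa\to\chi$ uniformly, and $e^{i\beta}\rho(M)\to Q$. Here $\|\bar\psi\|=1$ and $Q\bar\psi=\bar\psi$. We use the expansion
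\[
\rho(W(x))=I-\frac{i\kappa}{\hbar}\sum_{n'}H_{n'}e^{in'\cdot x}\,\dot\rho(t(n'))+O(\kappa^2).
\]
Take the Fourier coefficient of (\ref{eig}) at $n^{(j)}=(A^T)^jn$, divide by $\kappa$, and pass to the limit. The result is
\begin{equation}
Q^{-1}\chi_{n^{(j-1)}}-\chi_{n^{(j)}}=-\frac i\hbar\,H_{n^{(j)}}\,\dot\rho\big(t(n^{(j)})\big)\bar\psi .
\end{equation}
We multiply by $Q^j$ and sum over $j\in\Z$. The left-hand side telescopes to zero, since the Fourier coefficients of $\chi$ vanish at infinity. On the right-hand side we use $M^jt(n^{(j)})M^{-j}=t(n)$ and $Q\bar\psi=\bar\psi$, and we obtain $\bar H_n\,\dot\rho(t(n))\bar\psi=0$. The same argument applies to $A^Tn$, which has the same sum $\bar H_n\ne0$. By (C), $\bar\psi$ is annihilated by the images of all traceless matrices. This is impossible for a nontrivial irreducible $\rho$, and (III) follows.

The CUE law determines the statistics of the one-step operator $\hat U^{[s]}$ in its invariant blocks $\cS_O$. Only $O(\lambda^{s/2})$ of the $k_s\sim\lambda^s$ vectors in $\cB_s$ have a period shorter than $s$, so these may be neglected. If $|O|=s$ and $F_O$ has eigenphases $\omega_1,\dots,\omega_p$, then by (I) the levels on $\cS_O$ are
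\[
(\omega_i+2\pi j)/s,\qquad i=1,\dots,p,\quad j=0,\dots,s-1 .
\]
In units of their mean, the $sp$ spacings between neighboring levels are exactly the $p$ spacings of $F_O$, each repeated $s$ times.

Let $\delta(F)$ be the supremum distance between the distribution function of the normalized spacings of $F$ and the Gaudin distribution function, which is the limiting spacing law of the unitary ensembles. The function $\delta$ is continuous and insensitive to an overall phase. Katz and Sarnak proved that $\int_{U(p)}\delta(F)\,dF\to0$ as $p\to\infty$ (Ref.~\cite{ks}, Chap.~1). Let $O(w)$ be the cycle through $w$. Then (\ref{cue}) gives
\begin{equation}
\lim_{p\to\infty}\ \lim_{s\to\infty}\ \frac1{k_s}\sum_{w\in\cB_s}\delta\big(F_{O(w)}\big)=0,\label{gaudin}
\end{equation}
where $p$ runs through the values for which (II) or (III) gives the CUE law. Since $\delta\ge0$, the spacing law holds for almost every block individually, and not only on average over the blocks.

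Three further consequences of (\ref{cue}) hold at fixed $p$. First, the form factor, i.e., the mean of $|\Tr F_s^{\,j}|^2$, tends to its CUE value $\min(j,p)$ for every $j\ge1$, on both sides of the Heisenberg time. Second, the matrices with a repeated eigenvalue form a closed set of Haar measure zero, so the fraction of BCs in $\cB_s$ whose block has any degeneracy tends to zero. Third, the eigenprojections are continuous off that set, so the eigenvectors of the return matrices become uniformly distributed, up to phase, on the unit sphere of $\mathbb C^p$.

As an example, take
\[
A=\begin{pmatrix}2&1\\3&2\end{pmatrix},\qquad V(u)=\kappa\cos u .
\]
There are two invariant BCs, while $k_s=2,12,50,192,\dots$ for $s=1,2,3,4,\dots$. For $\kappa=0$ the group $K$ is trivial. The return matrices are then proportional to products $t(n)M^s$, and these take finitely many values up to phase, because a power of $M$ is scalar \cite{hb}. For $\kappa\ne0$ we have $b=1$ and a first harmonic, so the CUE law holds for {\em all} $p\ge2$, with no exceptional value of $\kappa$. With the same $A$, the potential $V=\cos2u+\cos3u$ shows that the last criterion in (II) needs some lower bound on $p$. Here $gb=1$, but for $p=6$ the matrices $t(2n)$ commute with the $t(3n')$. The group $K$ then lies in a tensor product $U(3)\otimes U(2)$. Obstructions of this kind are akin to the pseudo-symmetries of Ref.~\cite{km}.

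In conclusion, the exact renormalization of QAMs extends to all rational BCs, and the spectral statistics of the extended scheme can be found exactly. For kicked cat maps the limit distribution is known for every potential and every $p$. Under the arithmetical conditions in (II), any nonconstant kick removes the degeneracies on almost all long cycles of BCs and produces CUE statistics there. This answers, for long cycles, the question about degeneracies raised in Ref.~\cite{d}. The unitary class appears even for maps with time-reversal symmetry. There is no contradiction, since an antiunitary symmetry may exchange two cycles.

The order of limits in (\ref{gaudin}) is essential to these proofs. We have no bound on the convergence rate in terms of $p$, and (II) applies also to strong kicks that create elliptic islands. The results therefore do not settle the conjecture of Ref.~\cite{bgs} at fixed $s$, in particular at $w=0$. Likewise, statement (I) applies to the iterates $\mathcal R^n(\hat U)$, but the limit laws have been proved only for the sequence $\hat U^{[s]}$, which contains those iterates as summands. It remains open how slowly $s$ may grow with $p$.

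\end{document}
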